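# The essential norm of a Toeplitz operator on $H^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact formula for the essential norm of a Toeplitz operator with continuous symbol on $H^p$, $1<p<\infty$. It is the value of a Nehari-type problem for a fixed norm $N_p$ on $\mathbb C^2$. For an arbitrary bounded symbol, and throughout the Toeplitz algebra, the essential norm is the larger of this value and the maximum of the local norms. We deduce the best constant in $\|T(a)\|_e\le c\|a\|_\infty$ for continuous $a$ and find all extremal symbols. We also show that the compact approximation constants of $H^p$ equal the norm of the backward shift.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on $\mathbb T$, let $C=C(\mathbb T)$, and let $P$ be the Riesz projection. For $a\in L^\infty$ put $T(a)f=P(af)$. Unmarked norms are $L^p$ norms or the corresponding operator norms.

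For a bounded operator $A$ on $H^p$, the essential norm $\|A\|_e$ is its distance to the compact operators. The Hausdorff measure of noncompactness $\|A\|_\chi$ is the infimum of those $c$ for which finitely many balls in $H^p$ of radius $c$ cover the image of the unit ball. Clearly $\|A\|_\chi\le\|A\|_e$. Put $Ef=f(0)$ and
$$b_p=\|I-E\|_{H^p\to H^p}.$$
This is the norm of the backward shift $T(\bar z)$.

### Previous results

On $H^2$ one has $\|T(a)\|_e=\|a\|_\infty$. On $L^p$, the essential norm of an operator of local type is the maximum of its local norms, by Krupnik's sharp form of Simonenko's theorem [9]. In their study of norm computation by local principles, Böttcher, Krupnik and Silbermann [4, §7.6] asked whether $\|T(a)\|_e=\|a\|_\infty$ on $H^p$ for continuous $a$. They also proved that $b_p>1$ for $p\ne2$ [4, Theorem 7.7].

Shargorodsky [12] answered the question negatively. He proved that $\|T(\bar z)\|_e=\|T(\bar z)\|_\chi=b_p$ and, using also [6], that
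$$\|a\|_\infty\le\|T(a)\|_e\le\min\Big\{2^{|1-2/p|},\frac1{\sin(\pi/p)}\Big\}\|a\|_\infty,\qquad a\in C+H^\infty .$$
To our knowledge these are the best general bounds so far. See [7, 8] for abstract Hardy spaces and open problems.

Brevig and Seip [5] proved $b_1=2/\sqrt3$, and Bampouras and Llinares [3] proved $b_4^4=(1+\sqrt5)/2$. Andersson, Bampouras and Llinares [2] described the extremal functions for $b_p$ through a planar obstacle problem.

### The formula

For $1\le p<\infty$ define a norm on $\mathbb C^2$ by
$$N_p(\alpha,\beta)=\|\alpha E+\beta(I-E)\|_{H^p\to H^p}=\sup_{g\in zH^p}\frac{\|\alpha+\beta g\|}{\|1+g\|}.$$
It satisfies
$$\max(|\alpha|,|\beta|)\le N_p(\alpha,\beta)\le|\beta|+|\alpha-\beta|,\qquad N_p(0,1)=b_p. \tag{1}$$
In particular $N_p(\alpha,\alpha)=N_p(\alpha,0)=|\alpha|$. For $a\in L^\infty$ put
$$\nu_p(a)=\min_{h\in H^\infty}\ \operatorname*{ess\,sup}_{\zeta\in\mathbb T}\ N_p\big(h(\zeta),a(\zeta)\big).$$
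The minimum exists because the sets $\{h\in H^2:N_p(h,a)\le c\text{ a.e.}\}$ are nested, weakly compact and contained in $H^\infty$. By (1),
$$\|a\|_\infty\le\nu_p(a)\le b_p\|a\|_\infty. \tag{2}$$

**Theorem 1.** *Let $1<p<\infty$ and $a\in C+H^\infty$, or let $p=1$ and let $a$ be Hölder continuous. Then*
$$\|T(a)\|_e=\|T(a)\|_\chi=\nu_p(a).$$

For $1<p<\infty$, let $\mathcal T_p$ be the closed algebra generated by the compact operators and all $T(a)$, $a\in L^\infty$. The *symbol map* is the continuous homomorphism $\mathcal T_p\to L^\infty$ that sends $T(a)$ to $a$ and compact operators to $0$ (see Lemma 6). The *local norm* of $A\in\mathcal T_p$ at $\zeta\in\mathbb T$ is
$$\|A\|_\zeta=\inf\{\|AT(\phi)\|_e:\ \phi\in C,\ \phi=1\text{ near }\zeta\}.$$
It is upper semicontinuous in $\zeta$. The next theorem identifies exactly what the local principle misses on $H^p$.

**Theorem 2.** *Let $1<p<\infty$, and let $A\in\mathcal T_p$ have symbol $a$. Then*
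$$\|A\|_e=\|A\|_\chi=\max\Big\{\max_{\zeta\in\mathbb T}\|A\|_\zeta,\ \nu_p(a)\Big\}.$$
*Moreover, $\max_\zeta\|A\|_\zeta=\lim_n\|AT(z^n)\|$. In particular, for every $a\in L^\infty$,*
$$\|T(a)\|_e=\max\Big\{\lim_{n\to\infty}\|T(z^na)\|,\ \nu_p(a)\Big\}.$$

Since $N_2(\alpha,\beta)=\max(|\alpha|,|\beta|)$, we have $\nu_2(a)=\|a\|_\infty$. We compute $N_p$ for the other two exponents in $[1,\infty)$ for which $b_p$ is known.

**Theorem 3.** *Let $|\alpha|,|\beta|\le1$. Then*
$$N_1(\alpha,\beta)\le1\iff|\beta||\alpha-\beta|\le1-|\beta|^2+\sqrt{(1-|\alpha|^2)(1-|\beta|^2)},$$
$$N_4(\alpha,\beta)\le1\iff|\beta|^2|\alpha-\beta|^2\le(1-|\beta|^4)\Big(1-|\alpha\beta|^2+\sqrt{(1-|\alpha|^4)(1-|\beta|^4)}\Big).$$

For other $p$ we do not obtain $N_p$ in closed form. That would include the open problem of evaluating $b_p$. Nor do we evaluate the local norms at discontinuities of the symbol. Neither is needed for the following consequences.

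### Consequences

For a Banach space $X$, let $M(X)$ be the infimum of the numbers $M$ with the following property: for every finite $F\subset X$ and $\varepsilon>0$, there is a compact $K$ with $\|I-K\|\le M$ and $\|x-Kx\|<\varepsilon$ for $x\in F$. Define $M^*(X)$ in the same way with $F\subset X^*$ and $\|x-K^*x\|<\varepsilon$. Let $Q_r$ be convolution with the Poisson kernel $k_r$, $0\le r<1$.

Karlovych and Shargorodsky [7, §5] asked for the norms of $I-Q_r$, and whether $M(H^p)=b_p$. The $L^p$ analogue of the latter equality was proved in [13].

**Theorem 4.** *Let $1\le p<\infty$.*

*(a) For every $r\in[0,1)$, $\|I-Q_r\|_{H^p\to H^p}=b_p$ and $\|I-Q_r\|_{L^p\to L^p}=\|I-E\|_{L^p\to L^p}$, where $Ef=\int f\,dm$ on $L^p$.*

*(b) $M(H^p)=b_p$. If $p>1$, also $M^*(H^p)=b_p$.*

*(c) If $p>1$ and $a\in C+H^\infty$, then $\|T(a)\|_e\le b_p\|a\|_\infty$. The constant is best possible.*

For $p=4$, part (c) replaces $\sqrt2$ by the sharp constant $1.127\ldots$

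**Theorem 5.** *Let $1<p<\infty$, $p\ne2$, and put $\gamma_p=\big(\frac{b_p-1}{b_p+1}\big)^2>0$.*

*(a) If $a\in L^\infty$ is unimodular, then $\|T(a)\|_e\ge1+\gamma_p\operatorname{dist}(a,H^\infty)$. Thus $\|T(a)\|_e=1$ if and only if $a$ is inner. If also $a\in C+H^\infty$, then $\|T(a)\|_e\le1+\operatorname{dist}(a,H^\infty)$.*

*(b) The equality $\|T(a)\|_e=\|a\|_\infty$ holds for every nonnegative $a\in C$, but fails on a dense open subset of $C$.*

*(c) Let $a\in C$ and $h\in H^\infty\cap C$. If $a-h$ has no zeros on $\mathbb T$ and has negative winding number, then*
$$\min_{\mathbb T}N_p(h,a)\le\|T(a)\|_e\le\max_{\mathbb T}N_p(h,a).$$

*(d) A nonzero $a\in C$ satisfies $\|T(a)\|_e=b_p\|a\|_\infty$ if and only if $|a|$ is constant and $a$ has negative winding number.*

For example, $\|T(\bar z^n)\|_e=b_p$ for every $n\ge1$, whereas $\|T(\bar z^n)\|\to1/\sin(\pi/p)$ (see [3]).

The function $h$ in the formula has a simple meaning. A compact perturbation cannot change how $T(a)$ acts on high frequencies, but it can change the action on low frequencies. We show that the best choice there is multiplication by an analytic function. The norm $N_p$ measures the interaction of the two frequency ranges.

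## 2. Null sequences

Call a sequence in $H^p$ *null* if it is bounded and tends to zero locally uniformly in the disc. For $p>1$ this means weakly null. Put
$$\ell(A)=\lim_{k\to\infty}\|AT(z^k)\|=\inf_k\|A|_{z^kH^p}\|.$$
If $(g_n)$ is null, then $\operatorname{dist}(g_n,z^kH^p)\to0$ for each $k$. Hence
$$\|Ag_n\|\le\ell(A)\|g_n\|+o(1). \tag{3}$$
Choosing $g_n\in z^nH^p$ gives a null sequence of unit vectors with $\|Ag_n\|\to\ell(A)$.

For a trigonometric polynomial $\phi$ we also have
$$\|T(\phi)g_n-\phi g_n\|\to0\quad\text{for every null sequence }(g_n). \tag{4}$$
For $p>1$, uniform approximation extends (4) to $\phi\in C$, and hence to $\phi\in C+H^\infty$.

In the rest of this section $1<p<\infty$. Call a null sequence $(e_n)$ *flat* if $(|e_n|^p)$ is uniformly integrable. Call a bounded sequence $(s_n)$ in $H^p$ *peaked* if it tends to zero in measure. A peaked sequence tends to zero in $L^q$ for $q<p$, so it is null.

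**Lemma 6.** *Every $A\in\mathcal T_p$ maps peaked sequences to peaked sequences. There is a unique $a\in L^\infty$ such that*
$$\|Ae_n-ae_n\|\to0\quad\text{for every flat sequence }(e_n). \tag{5}$$
*The map $A\mapsto a$ is a contractive homomorphism that sends $T(a)$ to $a$ and compact operators to $0$.*

*Proof.* The operator $T(a)$ preserves peaked sequences because $P$ is bounded on $L^q$ for $1<q<p$. The Fejér means $a_k$ of $a$ are uniformly bounded and converge to $a$ in measure. Thus $\sup_n\|(a-a_k)e_n\|\to0$ for flat $(e_n)$, and (4) gives (5) for $T(a)$. Compact operators have both properties, with $a=0$.

If (5) holds, then $(Ae_n)$ is again flat. So both properties pass to sums and products, and the functions $a$ add and multiply. Taking $e_n=z^nt$ for a trigonometric polynomial $t$ and large $n$ gives $\|at\|\le\|A\|\|t\|$. Hence $\|a\|_\infty\le\|A\|$. This gives uniqueness, and shows that both properties pass to norm limits. ∎

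**Lemma 7.** *Every null sequence has a subsequence of the form $e_n+s_n$, with $(e_n)$ flat and $(s_n)$ peaked. If $(s_n)$ is peaked and $(|u_n|^p)$ is uniformly integrable, then*
$$\|u_n+s_n\|^p=\|u_n\|^p+\|s_n\|^p+o(1). \tag{6}$$

*Proof.* Let $(g_n)$ be null. Apply the Kadec–Pełczyński subsequence splitting lemma [1, §5.2] to the $L^1$-bounded sequence $(|g_n|^p)$. It gives a subsequence and sets $F_n$ with $m(F_n)\to0$ such that the functions $|g_n|^p1_{\mathbb T\setminus F_n}$ are uniformly integrable. Put
$$s_n=P(1_{F_n}g_n),\qquad e_n=P(1_{\mathbb T\setminus F_n}g_n).$$
Then $\|s_n\|_q\to0$ for $1<q<p$. So $(s_n)$ is peaked and $(e_n)$ is null.

For each $\varepsilon>0$, the functions $1_{\mathbb T\setminus F_n}g_n$ lie within $L^p$-distance $\varepsilon$ of a bounded subset of $L^\infty$. Hence the $e_n$ lie within $\|P\|\varepsilon$ of a bounded subset of $L^{2p}$. So $(e_n)$ is flat.

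For (6), choose sets $G_n$ with $m(G_n)\to0$ such that $s_n1_{\mathbb T\setminus G_n}\to0$ uniformly. Then $\|u_n1_{G_n}\|\to0$. Thus $u_n$ and $s_n$ have disjoint supports, up to errors that tend to zero in $L^p$. ∎

## 3. Constructing compact perturbations

In this section $1\le p<\infty$. The first lemma transports the inequality defining $N_p$ to every point of the disc and averages. The averaging is in the spirit of Rota's dilation [11] and of the conditional estimates in [13].

**Lemma 8.** *Let $h,a\in L^\infty$ satisfy $N_p(h,a)\le c$ a.e. For $F\in H^p$ put*
$$R_rF=(Q_{r^2}a)\,F+Q_r\big[Q_r(h-a)\cdot Q_rF\big].$$
*Then $\|R_rF\|\le c\|F\|$. Consequently, for $f\in H^p$,*
$$\|hf+ag_n\|\le c\|f+g_n\|+o(1) \tag{7}$$
*whenever $(g_n)$ is null and either $(|g_n|^p)$ is uniformly integrable or $a$ is continuous.*

*Proof.* For $\xi\in\mathbb T$ put $\alpha(\xi)=Q_rh(\xi)$ and $\beta(\xi)=Q_ra(\xi)$. By convexity, $N_p(\alpha(\xi),\beta(\xi))\le c$.

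An automorphism $\omega$ of the disc with $\omega(0)=r\xi$ carries $m$ to $k_r(\zeta\bar\xi)\,dm(\zeta)$. Applying the definition of $N_p$ to $F\circ\omega$ gives
$$\int\big|\beta(\xi)F(\zeta)+(\alpha(\xi)-\beta(\xi))Q_rF(\xi)\big|^pk_r(\zeta\bar\xi)\,dm(\zeta)\le c^p\int|F(\zeta)|^pk_r(\zeta\bar\xi)\,dm(\zeta).$$
Integrate in $\xi$. The right side becomes $c^p\|F\|^p$. On the left, fix $\zeta$ and apply Jensen's inequality for the probability measure $k_r(\zeta\bar\xi)\,dm(\xi)$. Since $Q_r^2=Q_{r^2}$, the left side is at least $\|R_rF\|^p$.

Now take $F=f+g_n$. For fixed $r$ we have $\|Q_rg_n\|_\infty\to0$. Therefore
$$\limsup_n\big(\|hf+ag_n\|-c\|f+g_n\|\big)\le\|R_rf-hf\|+\sup_n\|(a-Q_{r^2}a)g_n\|.$$
As $r\to1$, Poisson means of bounded functions converge boundedly a.e., and the contractions $Q_r$ tend strongly to $I$ on $L^p$. Hence $R_rf\to af+(h-a)f=hf$. The last term tends to zero under either hypothesis. ∎

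The next lemma uses a convexity argument familiar from the theory of $M$-ideals; compare [14].

**Lemma 9.** *Let $A$ and $L$ be bounded operators on $H^p$. Suppose that*
$$\|Lf+Ag_n\|\le c\|f+g_n\|+o(1)$$
*for every $f\in H^p$ and every null sequence $(g_n)$. Then $\|A\|_e\le c$.*

*Proof.* Choose $r_k\to1$ and put $A_k=A+(L-A)Q_{r_k}$. Each $A_k$ is a compact perturbation of $A$, and $A_k\to L$ strongly. Let $M=\sup_k\|A_k\|$. Let $Z$ be the closure of
$$\big\{(\|A_kx\|)_{k\ge1}:\ \|x\|\le1\big\}$$
in the compact metrizable space $[0,M]^{\mathbb N}$.

Given $t\in Z$, choose $x_n$ in the unit ball with $\|A_kx_n\|\to t_k$ for each $k$. By Montel's theorem we may assume that $x_n=f+g_n$, with $f\in H^p$ and $(g_n)$ null. For fixed $k$ we have $A_kx_n=A_kf+Ag_n+o(1)$. The hypothesis gives
$$t_k\le c+\|A_kf-Lf\|.$$

Thus the uniformly bounded continuous functions $t\mapsto(t_k-c)^+$ tend to zero pointwise on $Z$. By dominated convergence they tend to zero weakly in $C(Z)$. By Mazur's theorem, for each $\varepsilon>0$ some finite convex combination satisfies $\sum\lambda_k(t_k-c)^+\le\varepsilon$ on $Z$. Then $\|\sum\lambda_kA_k\|\le c+\varepsilon$, and $\sum\lambda_kA_k-A$ is compact. ∎

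## 4. The lower bound

We now extract an analytic function from an arbitrary finite covering of the image of the unit ball. Step 1 develops the test functions $q(z^n)$ used in [12].

**Proposition 10.** *Let $1\le p<\infty$, let $A$ be bounded on $H^p$, and let $a\in L^\infty$. If $\|Az^n-az^n\|\to0$, then $\nu_p(a)\le\|A\|_\chi$.*

*Proof.* Fix $c>\|A\|_\chi$. There is a finite set $Y\subset H^p$ such that
$$\min_{y\in Y}\big\|Ax-\|x\|y\big\|\le c\|x\|,\qquad x\in H^p. \tag{8}$$

**Step 1: independent variables.** Let $\mathcal G$ be the closed span in $L^p(\mathbb T^3)$ of the monomials $\zeta^i\xi^j\tau^k$ with $i,j\in\mathbb Z$ and $k\ge1$. Regard functions on $\mathbb T$ as functions of $\zeta$. We claim that, for $f\in H^p$ and $G\in\mathcal G$,
$$\min_{y\in Y}\big\|Af-\|f+G\|y+aG\big\|\le c\|f+G\|, \tag{9}$$
with all norms taken in $L^p(\mathbb T^3)$.

Both sides are continuous in $G$, so we may assume that $G$ is a finite combination of these monomials. Put $g_n(\zeta)=G(\zeta,\zeta^n,\zeta^{n^2})$. This is a combination, with fixed coefficients, of monomials whose exponents tend to $+\infty$. Hence $g_n\in H^p$ for large $n$, and $\|Ag_n-ag_n\|\to0$.

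For continuous $\Phi$ on $\mathbb T^3$,
$$\int_{\mathbb T}\Phi(\zeta,\zeta^n,\zeta^{n^2})\,dm(\zeta)\to\int_{\mathbb T^3}\Phi,$$
as one checks on characters. So $\|u+vg_n\|\to\|u+vG\|$ for $u,v\in C$. Since $G$ is bounded, this extends by approximation to all $u,v\in L^p(\mathbb T)$. Put $x=f+g_n$ in (8) and let $n\to\infty$ to obtain (9).

**Step 2: one analytic function for each system of weights.** Let $q_1=0,q_2,q_3,\dots$ be polynomials that form a dense subset of $zH^p$. For $\alpha,\beta\in\mathbb C$ put
$$\psi_j(\alpha,\beta)=\|\alpha+\beta q_j\|^p-c^p\|1+q_j\|^p.$$
These functions are continuous and convex, and $\psi_1(\alpha,\beta)=|\alpha|^p-c^p$. We have $N_p(\alpha,\beta)\le c$ if and only if $\psi_j(\alpha,\beta)\le0$ for all $j$. For $h\in H^p$, write $\psi_j(h,a)$ for the integrable function $\zeta\mapsto\psi_j(h(\zeta),a(\zeta))$.

Let $w_1,\dots,w_J\in L^\infty$ be nonnegative, with $w=\sum w_j$ bounded away from zero. We claim that some $h\in H^p$ satisfies
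$$\sum_{j=1}^J\int w_j\,\psi_j(h,a)\,dm\le0. \tag{10}$$

Let $f$ be an outer function with $|f|^p=w$, so that $f,1/f\in H^\infty$. For each $\zeta$, cut the circle into consecutive arcs $I_1(\zeta),\dots,I_J(\zeta)$, starting at $1$, with $m(I_j(\zeta))=w_j(\zeta)/w(\zeta)$. The function
$$G(\zeta,\xi,\tau)=f(\zeta)\sum_{j=1}^J1_{I_j(\zeta)}(\xi)\,q_j(\tau)$$
belongs to $\mathcal G$. By (9), some $u\in H^p$ satisfies
$$\|u+aG\|^p-c^p\|f+G\|^p\le0.$$
Put $h=u/f\in H^p$. Integrating first in $\tau$ and $\xi$ turns this inequality into (10).

**Step 3: removing the weights.** Fix $J$, and consider the convex set
$$\mathcal C=\big\{(u_j)\in L^1(\mathbb T;\mathbb R^J):\ \text{for some }h\in H^p,\ u_j\ge\psi_j(h,a)\text{ a.e. for all }j\le J\big\}.$$
Suppose that $0$ is not in its closure. The Hahn–Banach theorem gives real $w_j\in L^\infty$ with $\sum\int w_ju_j\,dm\ge1$ on $\mathcal C$. Since $\mathcal C$ is stable under adding nonnegative functions, each $w_j\ge0$.

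Replace $w_1$ by $w_1+\varepsilon$, where $0<\varepsilon<c^{-p}$. Since $\psi_1\ge-c^p$, the new weights satisfy
$$\sum_j\int w_j\psi_j(h,a)\,dm\ge1-\varepsilon c^p>0\qquad\text{for every }h\in H^p.$$
This contradicts Step 2. Thus $0\in\overline{\mathcal C}$, and there is $h_J\in H^p$ with
$$\int\psi_j(h_J,a)^+\,dm\le1/J,\qquad j\le J.$$

**Step 4: passing to the limit.** We have $|h_J|^p\le c^p+\psi_1(h_J,a)^+$. So $(h_J)$ is bounded in $L^p$ and uniformly integrable. A subsequence therefore converges weakly in $L^p$ to some $h\in H^p$, also when $p=1$.

Each functional $u\mapsto\int\psi_j(u,a)^+dm$ on $L^p$ is convex and, by Fatou's lemma, norm lower semicontinuous. It is therefore weakly lower semicontinuous. Hence $\psi_j(h,a)\le0$ a.e. for every $j$, that is, $N_p(h,a)\le c$ a.e. By (1), $h\in H^\infty$. So $\nu_p(a)\le c$. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** We first show that $\|A\|_e$ and $\|A\|_\chi$ both equal $\max\{\ell(A),\nu_p(a)\}$.

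*Upper bound.* Let $c=\max\{\ell(A),\nu_p(a)\}$, and choose $h\in H^\infty$ with $N_p(h,a)\le c$ a.e. Let $f\in H^p$ and let $(g_n)$ be null. Every subsequence has a further subsequence that splits as $e_n+s_n$ by Lemma 7. Along it, Lemma 6 and (6), (7), (3) give
$$\begin{aligned}\|hf+Ag_n\|^p&=\|hf+ae_n\|^p+\|As_n\|^p+o(1)\\&\le c^p\big(\|f+e_n\|^p+\|s_n\|^p\big)+o(1)\\&=c^p\|f+g_n\|^p+o(1).\end{aligned}$$
So the inequality holds along the whole sequence. Lemma 9 with $L=T(h)$ gives $\|A\|_e\le c$.

*Lower bound.* The sequence $(z^n)$ is flat, so Proposition 10 and (2) give
$$\|a\|_\infty\le\nu_p(a)\le\|A\|_\chi.$$
Fix $c>\|A\|_\chi$ and take $Y$ as in (8). Choose a null sequence of unit vectors with $\|Ag_n\|\to\ell(A)$. After passing to a subsequence, split it as $g_n=e_n+s_n$. By (6) and (8), for suitable $y_n\in Y$,
$$\|As_n\|^p\le\big\|As_n-\|s_n\|y_n\big\|^p+o(1)\le c^p\|s_n\|^p+o(1).$$
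Consequently
$$\|Ag_n\|^p=\|ae_n\|^p+\|As_n\|^p+o(1)\le c^p\big(\|e_n\|^p+\|s_n\|^p\big)+o(1)=c^p+o(1).$$
Thus $\ell(A)\le\|A\|_\chi$. Since $\|A\|_\chi\le\|A\|_e$, the two equalities follow.

*Local norms.* It remains to prove that $\ell(A)=\max_\zeta\|A\|_\zeta$. By uniform approximation, the condition on $\phi$ in the definition of $\|A\|_\zeta$ may be relaxed to $\phi(\zeta)=1$. Put $\phi_n=((1+\bar\zeta z)/2)^n$. For any unit vectors $x_n$, the sequence $(\phi_nx_n)$ is null and lies in the unit ball. By (3),
$$\|A\|_\zeta\le\limsup_n\|AT(\phi_n)\|\le\ell(A).$$

For the converse we use the partition-of-unity argument of the $L^p$ theory [4, 9]. Let $c>\max_\zeta\|A\|_\zeta$. Choose a finite open cover $(U_j)$ of $\mathbb T$ and $\phi_j\in C$ with $\phi_j=1$ on $U_j$ and $\|AT(\phi_j)\|_e<c$. Choose continuous $\rho_j\ge0$, supported in $U_j$, with $\sum\rho_j^p=1$.

The commutator of a Toeplitz operator with $T(\phi)$ has finite rank when $\phi$ is a trigonometric polynomial. Hence $A$ commutes with $T(\rho_j)$ modulo compact operators. For null $(g_n)$, this and (4) give
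$$\rho_jAg_n=AT(\phi_j)T(\rho_j)g_n+o(1).$$
As $(T(\rho_j)g_n)$ is weakly null, it follows that $\|\rho_jAg_n\|\le c\|\rho_jg_n\|+o(1)$. Summing $p$th powers gives $\|Ag_n\|\le c\|g_n\|+o(1)$. So $\ell(A)\le c$. ∎

**Proof of Theorem 1.** Let $p>1$. By (4) and (2), $\ell(T(a))\le\|a\|_\infty\le\nu_p(a)$, and Theorem 2 applies.

Let $p=1$ and $a\in C^{2\delta}(\mathbb T)$ with $0<\delta<1/2$. For $f\in H^1$,
$$(af-T(a)f)(\zeta)=\frac1{2\pi i}\int_{\mathbb T}\frac{a(\zeta)-a(\tau)}{\tau-\zeta}f(\tau)\,d\tau .$$
The kernel is bounded by $\|a\|_{C^\delta}|\tau-\zeta|^{\delta-1}$, so this integral operator has norm $O(\|a\|_{C^\delta})$ on $L^1$. In particular, $T(a)$ is bounded on $H^1$. The Fejér means of $a$ converge to $a$ in $C^\delta$, so (4) holds with $\phi=a$.

Proposition 10 now gives $\nu_1(a)\le\|T(a)\|_\chi$. Let $h$ be a minimizer for $\nu_1(a)$. Then (4), (7) and Lemma 9 with $L=T(h)$ give $\|T(a)\|_e\le\nu_1(a)$. ∎

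## 6. Sharp constants and extremal symbols

**Proof of Theorem 4.** With $h=0$ and $a=1$, the operator in Lemma 8 is $R_r=I-Q_{r^2}$. Hence $\|I-Q_r\|_{H^p\to H^p}\le b_p$ for all $r$.

The compact operators $Q_r$ tend strongly to $I$, so $M(H^p)\le b_p$. If $p>1$, their adjoints tend strongly to $I$ on $(H^p)^*=L^{p'}/(H^p)^\perp$. So $M^*(H^p)\le b_p$.

Let $K$ be compact, let $f$ be a polynomial, and put $f_n(z)=f(z^n)$. Then $f_n$ has the same distribution as $f$, and $f_n\to f(0)$ weakly. Thus
$$(I-K)f_n=f_n-f(0)+f(0)(1-K1)+o(1),$$
which gives $\|I-K\|\ge b_p-\|1-K1\|$. This proves $M(H^p)\ge b_p$ and $\|I-Q_r\|\ge b_p$. Both estimates for $I-Q_r$ apply unchanged on $L^p$, with trigonometric polynomials and with $\|I-E\|_{L^p\to L^p}$ in place of $b_p$.

Let $p>1$ and let $\delta_0$ be evaluation at $0$. If $\|\delta_0-K^*\delta_0\|<\varepsilon$, then $\|E(I-K)\|<\varepsilon$. Using $\|T(\bar z)\|_e=b_p$ from [12, Theorem 5.1], we get
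$$b_p\le\|T(\bar z)(I-K)\|=\|(I-E)(I-K)\|\le\|I-K\|+\varepsilon .$$
Hence $M^*(H^p)\ge b_p$. Finally, (c) follows from Theorem 1 and (2), with equality for $a=\bar z$. ∎

**Lemma 11.** *For $1<p<\infty$, $p\neq2$, and all $\alpha,\beta\in\mathbb C$,*
$$N_p(\alpha,\beta)\ge|\beta|+\gamma_p|\alpha-\beta|.$$

*Proof.* The cases $\beta=0$ and $\alpha=\beta$ are clear. So assume that $\beta=1$ and $\lambda=\alpha-1\ne0$. Put $U=I+\lambda E$. By (1), $N_p(\alpha,1)=\|U\|=1+\gamma|\lambda|$ for some $\gamma\in[0,1]$. We may assume $\gamma<1$.

For $\gamma<s<1$, the Neumann series shows that
$$\big((1+s|\lambda|)I-U\big)^{-1}=\frac{I-E}{s|\lambda|}+\frac{E}{s|\lambda|-\lambda}$$
has norm at most $((s-\gamma)|\lambda|)^{-1}$. Since $\|E\|=1$, we obtain
$$b_p\le\frac s{s-\gamma}+\frac s{1-s}.$$
Letting $s\downarrow\sqrt\gamma$ gives $b_p\le(1+\sqrt\gamma)/(1-\sqrt\gamma)$. This is $\gamma\ge\gamma_p$. ∎

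**Proof of Theorem 5.**

(a) The lower bound follows from Theorem 2 and Lemma 11. The upper bound follows from Theorem 1 and (1).

(b) If $0\le a\le1$, convexity gives
$$N_p(1,a)\le aN_p(1,1)+(1-a)N_p(1,0)=1.$$
This proves the first assertion.

The set where equality fails is open, by continuity of both sides. To prove density, let $\|a\|_\infty=|a(\zeta_0)|=1$. Using cutoff functions near $\zeta_0$, approximate $a$ uniformly by some $\tilde a\in C$ of norm $1$ that equals two distinct unimodular constants on two small arcs. If $\nu_p(\tilde a)=1$, then by Lemma 11 a minimizer $h$ equals $\tilde a$ a.e. on both arcs. This is impossible, since an $H^\infty$ function that is constant on an arc is constant.

(c) The upper bound follows from Theorem 1. Suppose that $\nu_p(a)<c:=\min N_p(h,a)$, and let $h_0$ be a minimizer. By convexity, $N_p(Q_rh_0,Q_ra)\le\nu_p(a)$, and $Q_ra\to a$ uniformly. So for $r$ near $1$, the function $h_1=Q_rh_0\in H^\infty\cap C$ satisfies $N_p(h_1,a)<c$ everywhere.

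For each $\zeta$, the convex set $\{\alpha:N_p(\alpha,a(\zeta))<c\}$ contains $h_1(\zeta)$ and, by (1), $a(\zeta)$. It does not contain $h(\zeta)$. Hence $(1-t)a+th_1-h$ has no zeros on $\mathbb T$ for $0\le t\le1$. So the analytic function $h_1-h$ has negative winding number, contrary to the argument principle.

(d) Normalize $\|a\|_\infty=1$. Sufficiency is (c) with $h=0$.

Suppose that $a$ is not a unimodular function of negative winding number. Then there are $\delta\in(0,1)$, an integer $n\ge0$ and a real $\theta\in C$ such that
$$a/|a|=z^ne^{i\theta}\quad\text{on }F=\{|a|\ge1-\delta\}.$$
Indeed, if $|a|\equiv1$, take $n$ to be the winding number. Otherwise choose $\delta$ so that $F\ne\mathbb T$. A continuous unimodular function on a proper closed subset of $\mathbb T$ has a continuous argument, which extends to $\mathbb T$, so we can take $n=0$.

Put $\eta=(b_p-1)/2$ and choose an analytic polynomial $q$ with $|\operatorname{Im}q-\theta|\le\eta$ on $\mathbb T$. Let $h=tz^ne^q$, with $t>0$ so small that $|h|<\min(\delta,1-\delta)$.

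On $F$, put $s=|h|/|a|\in(0,1)$. Then $|h-sa|\le\eta|h|$, so
$$N_p(h,a)\le|a|\big(s+(1-s)b_p\big)+\eta|h|\le b_p-\eta|h|<b_p.$$
Off $F$ we have $N_p(h,a)\le|h|+b_p(1-\delta)<b_p$. Since $N_p(h,a)$ is continuous, $\nu_p(a)<b_p$. ∎

## 7. Proof of Theorem 3

We use the following elementary fact: if $u,w\ge0$, then $u+2vt+wt^2\ge0$ for all $t>0$ if and only if $v\ge-\sqrt{uw}$.

**The case $p=4$.** Let $0\ne g\in zH^4$. Define $s>0$ and $\mu\in\mathbb C$ by
$$s=\int|g|^2dm,\qquad s\mu=\int g|g|^2dm.$$
The functions $1,g,\bar g$ are orthogonal. Bessel's inequality for $|g|^2$ gives the following estimate, which appears in [3, Lemma 2.1]:
$$\int|g|^4dm\ge s^2+2s|\mu|^2. \tag{11}$$
Every pair $(s,\mu)$ occurs with equality. Indeed, let $g$ map the unit disc conformally onto the disc with centre $\mu$ and radius $\sqrt{s+|\mu|^2}$, with $g(0)=0$. Then $|g|^2=s+\bar\mu g+\mu\bar g$ on $\mathbb T$.

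Put $x=|\alpha|^2$, $y=|\beta|^2$ and $D=1-y\bar\alpha\beta$. Expanding $\|(\alpha+\beta g)^2\|_2^2$ gives
$$\|1+g\|_4^4-\|\alpha+\beta g\|_4^4=1-x^2+4s\big(1-xy+\operatorname{Re}(D\mu)\big)+(1-y^2)\int|g|^4dm.$$
By (11) and its sharpness, $N_4(\alpha,\beta)\le1$ if and only if
$$1-x^2+s\big[4(1-xy)+4\operatorname{Re}(D\mu)+2(1-y^2)|\mu|^2\big]+(1-y^2)s^2\ge0$$
for all $s>0$ and $\mu\in\mathbb C$.

If $y=1$, this holds exactly when $D=0$, that is, when $\alpha=\beta$. This agrees with the stated condition. If $y<1$, use the identity
$$|D|^2=(1-y^2)(1-xy)+y|\alpha-\beta|^2.$$
It shows that the minimum of the square bracket over $\mu$ is
$$4(1-xy)-\frac{2|D|^2}{1-y^2}=2\Big(1-xy-\frac{y|\alpha-\beta|^2}{1-y^2}\Big).$$
The elementary fact now gives the stated condition.

**The case $p=1$.** We extend the square-root argument of [5]. First let $\beta=1$ and $\alpha=1-\sigma^2$, with $\operatorname{Re}\sigma>0$. If $f(0)=1$, then $\alpha Ef+(I-E)f=f-\sigma^2$.

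The function $v(w)=|\operatorname{Re}(\bar\sigma\sqrt w)|$ does not depend on the choice of root. It is continuous, nonnegative, and harmonic where it is positive. So it is subharmonic on $\mathbb C$. Moreover,
$$|w-\sigma^2|^2=\big(|w|+|\sigma|^2-2v(w)\big)\big(|w|+|\sigma|^2+2v(w)\big).$$
Let $f\in H^\infty\cap C$ with $f(0)=1$, and put $x=\|f\|_1\ge1$. Subharmonicity gives $\int v(f)\,dm\ge\operatorname{Re}\sigma$. By the Cauchy–Schwarz inequality,
$$\|f-\sigma^2\|_1^2\le(x+|\sigma|^2)^2-4(\operatorname{Re}\sigma)^2. \tag{12}$$

Equality occurs for every $x>1$. To see this, let $|1-\sigma|/|1+\sigma|<\rho<1$. Let $g$ map the unit disc conformally onto the disc $\{|w-\sigma|<\rho|w+\sigma|\}$, with $g(0)=1$, and put $f=g^2$. Then $v(f)=\operatorname{Re}(\bar\sigma g)$ is harmonic, and the two factors $|g\mp\sigma|^2$ are proportional on $\mathbb T$. So equality holds in (12). Integrating $|g-\sigma|^2=\rho^2|g+\sigma|^2$ gives
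$$x+|\sigma|^2=2\,\frac{1+\rho^2}{1-\rho^2}\operatorname{Re}\sigma,$$
so $x$ ranges over $(1,\infty)$ as $\rho$ varies.

Substitute $4(\operatorname{Re}\sigma)^2=(1+|\sigma|^2)^2-|\alpha|^2$ and $|\sigma|^2=|\alpha-1|$ in (12). By density of $H^\infty\cap C$ in $H^1$, and by homogeneity and continuity in $(\alpha,\beta)$, we obtain for all $\alpha,\beta$
$$N_1(\alpha,\beta)^2=\sup_{x\ge1}\frac{|\alpha|^2+2(x-1)|\beta||\alpha-\beta|+(x^2-1)|\beta|^2}{x^2}.$$
Put $x=1+t$. Then $N_1(\alpha,\beta)\le1$ if and only if
$$1-|\alpha|^2+2t\big(1-|\beta|^2-|\beta||\alpha-\beta|\big)+t^2(1-|\beta|^2)\ge0\qquad\text{for all }t>0.$$
The elementary fact completes the proof. ∎
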